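\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\sphere}{\mathbb S^3}
\newcommand{\onesum}{\mathbin{\text{-{}-}}}
\newcommand{\nbhd}{\mathcal N}
\newcommand{\tree}{\mathcal T}
\newcommand{\Abb}{\mathbb A}
\newcommand{\Fbb}{\mathbb F}
\newcommand{\Zbb}{\mathbb Z}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title[Reducible handlebody-knots and minimal diagrams]{Reducible handlebody-knots with no reducible minimal diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct reducible handlebody-knots all of whose minimal diagrams have connectivity $3$, disproving a conjecture of Bellettini, Paolini, Paolini and Wang. The crossing number of a $1$-sum can be an arbitrarily small fraction of the total crossing number of its summands, however the summands are chosen.
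\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{handlebody-knot} $V$ is a handlebody of positive genus in $\sphere$, considered up to ambient isotopy; a disjoint union of such handlebodies is a \emph{handlebody-link}. A \emph{spine} of $V$ is a graph that has $V$ as a regular neighborhood. By a \emph{diagram} of $V$ we mean a diagram of a trivalent spine (of the core, in genus one). The \emph{crossing number} $c(V)$ is the least number of crossings in a diagram of $V$, and a diagram that attains it is \emph{minimal}. The \emph{connectivity} of a diagram is the edge-connectivity of its underlying plane graph. In genus at least two, it is $1$, $2$ or $3$.

The \emph{$1$-sum} $V_1\onesum V_2$ of two handlebody-knots is formed by placing them on opposite sides of a $2$-sphere and joining them by a $1$-handle that crosses the sphere once. A handlebody-knot of this form is \emph{reducible}; any other is \emph{irreducible}. We write $O$ for the unknotted solid torus. A diagram with connectivity $1$ displays a $1$-sum. Conversely, diagrams of $V_1$ and $V_2$ can be joined by an arc, so
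\[
c(V_1\onesum V_2)\leq c(V_1)+c(V_2).
\]

Handlebody-knots and handlebody-links with few crossings are tabulated in Ishii-Kishimoto-Moriuchi-Suzuki \cite{IKMS} and Bellettini-Paolini-Paolini-Wang \cite{BPPW23,BPPW25,BPPW26}. Two conjectures have come out of this work.
\begin{enumerate}[label=(\Alph*)]
\item\label{conj:A} Every non-split reducible handlebody-link has a minimal diagram with connectivity $1$ (\cite[Conjecture 6.2]{BPPW23}, \cite[Conjecture 1.1]{BPW20}).
\item\label{conj:B} The crossing number is additive under $1$-sum (\cite[Conjecture 1.2]{BPW20}; see also \cite[Section 3]{Oht}).
\end{enumerate}
Conjecture \ref{conj:A}, recorded as open in \cite[Section 3]{BPPW26}, asks for additivity along just one decomposition. We show that both conjectures fail for handlebody-knots, and that neither holds even up to a multiplicative constant.

\begin{theorem}\label{teo:main}
Let $m\geq 1$ and $g\geq 8000\,m^2$ be integers. There are infinitely many reducible handlebody-knots $V$ of genus $g$ such that
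\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{itm:three} every minimal diagram of $V$ has connectivity $3$;
\item\label{itm:one} every diagram of $V$ with connectivity $1$ has more than $m\,c(V)$ crossings.
\end{enumerate}
In particular, $c(V_1)+c(V_2)>m\,c(V)$ for every decomposition $V=V_1\onesum V_2$.
\end{theorem}

The drop in crossing number is caused by a single unknotted handle.

\begin{theorem}\label{teo:handle}
For every $m$, there is an irreducible handlebody-knot $V'$ with
\[
c(V')>m\,c(V'\onesum O).
\]
\end{theorem}

This cannot happen for classical knots, where $c(K_1)+c(K_2)\leq 152\,c(K_1\# K_2)$ by Lackenby \cite{Lac09}.

By Theorem \ref{teo:main}, the reducible handlebody-knots with at most $c$ crossings cannot in general be listed by forming $1$-sums of irreducible ones with at most $c$ crossings in total, nor with at most $mc$ for any fixed $m$. The enumeration in \cite{BPPW26} is organized by the connectivity of diagrams, and is not affected. That paper also asks whether every $k$-sum, $k=1,2$, has a minimal diagram with connectivity $k$. Since $V'\onesum O$ is a $2$-sum, in the sense used there, of a spine of $V'$ and the planar theta-curve, the answer is negative for both values of $k$. Our examples have large genus; they do not decide \ref{conj:A} in genus two, and they say nothing about connected sums of classical knots.

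The examples arise as follows. We build a $3$-manifold $X$ in a solid torus $S$, and a stabilized Heegaard handlebody $V$ of $X$ with a spine that crosses a meridian disk of $S$ only twice. In contrast, every graph of smaller rank that carries $\pi_1(X)$ crosses every meridian disk at least $r$ times, where $r$ is as large as we please. Now tie $n$ trefoils in $S$. This adds $12n$ crossings to a diagram of $V$, whereas a diagram that displays the reducibility needs about $rn/2$ crossings or more.

The source of this behavior is the degeneration of Heegaard genus under gluing, studied by Kobayashi \cite{Kob} and Schultens-Weidmann \cite{SW}. Our handlebody is modeled on the splittings in \cite{SW}; the exceptional fibers used there are replaced by pieces that fit together in $\sphere$. The lower bound rests on folding and on theorems of Rost-Zieschang \cite{RZ} and Schubert \cite{Schu}.

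Section \ref{sec:wrapping} bounds crossing numbers of graphs by wrapping numbers. Section \ref{sec:construction} constructs $V\subset X\subset S$, and Section \ref{sec:generating} estimates the wrapping number of graphs that carry $\pi_1(X)$. The two theorems are proved in Section \ref{sec:connectivity}. A lemma on arcs in handlebodies is deferred to the Appendix.

\section{Wrapping number; crossing number}\label{sec:wrapping}

We work in the piecewise linear category, and all intersections are transverse. We write $\nbhd(\cdot)$ for a regular neighborhood, $E(\cdot)$ for the exterior in $\sphere$, and $\beta_1$ for the first Betti number. A connected, properly embedded, orientable surface is \emph{essential} if it is incompressible and not boundary-parallel; a sphere is essential if it bounds no ball. A connected subspace of $X$ \emph{generates} $X$ if its inclusion is surjective on $\pi_1$.

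\subsection{Meridian disks}
The \emph{wrapping number} $w(\Gamma)$ of a graph or knot $\Gamma$ in the interior of a solid torus $S$ is the minimum of $|\Gamma\cap D|$ over the meridian disks $D$ of $S$. Suppose $E$ is a disk with $E\cap D=\partial E$. To \emph{swap $D$ along $E$} is to replace the subdisk of $D$ bounded by $\partial E$ with a parallel copy of $E$. The result is again a meridian disk.

\begin{lemma}\label{lm:disk}
Let $Z\subset \Int S-\Gamma$ be a compact $3$-manifold. There is a meridian disk $D$ with $|D\cap\Gamma|=w(\Gamma)$ such that every curve of $D\cap\partial Z$ is essential in $\partial Z$, and every component of $D\cap Z$ is essential in $Z$.
\end{lemma}
\begin{proof}
Among the disks that realize $w(\Gamma)$, choose one that minimizes $|D\cap\partial Z|$. If a curve is inessential in $\partial Z$, swap along an innermost disk in $\partial Z$. If $D\cap Z$ is compressible in $Z$, swap along a compressing disk whose interior misses $D$. If a component is boundary-parallel, push its region of parallelism out of $Z$. Each operation lowers $|D\cap\partial Z|$ and creates no intersection with $\Gamma$.
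\end{proof}

\subsection{Schubert's inequality for graphs}
Denote the bridge number by $\br$. If $S\subset\sphere$ is a solid torus with nontrivial core $J$, and $L\subset\Int S$ is a knot, then
\begin{equation}\label{eq:schubert}
\br(L)\geq w(L)\br(J).
\end{equation}
Also, the connected sum of $n$ trefoils has bridge number $n+1$. Both facts are due to Schubert \cite{Schu}; see also \cite{Schl}.

\begin{lemma}\label{lm:schubert}
Let $S$ and $J$ be as above. Let $\Gamma\subset\Int S$ be a connected graph with $q\geq1$ edges that has a diagram with $c$ crossings. Then a thin regular neighborhood of $\Gamma$ has a spine $\Gamma'$ with
\[
w(\Gamma')\br(J)\leq 2c+7q.
\]
\end{lemma}
\begin{proof}
Thicken $\Gamma$ to a surface $F$ that lies flat in the diagram, with one disk for each vertex and one band for each edge. If $\partial F$ is disconnected, the two sides of some band lie on different boundary components, and a half twist in that band merges them. Thus, after at most one half twist in each band, $L=\partial F$ is a knot.

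For each edge $e$, take a small ball $D^2\times I$ that contains a flat piece of the band inside a thinner coaxial cylinder. Let $R_e$ be the solid torus outside the thin cylinder. Let $d_e$ be the middle cross-section of the thin cylinder, and call the arc $d_e\cap F$ a \emph{rung}. Now tie each thin cylinder into a trefoil within its ball, keeping the band flat. This turns $L$ into a knot $L^*$ and replaces $R_e$ with a trefoil exterior $E_e$. The diagram of $L^*$ needs two overpasses for each crossing of $\Gamma$, one for each half twist, and six for each trefoil. By \eqref{eq:schubert},
\[
w(L^*)\br(J)\leq\br(L^*)\leq 2c+7q.
\]

Apply Lemma \ref{lm:disk} to $L^*$ and $\bigcup E_e$. The boundary curves of an essential surface in a trefoil exterior have integral slope, so they are knotted and cannot lie in a disk. Hence the meridian disk we obtain misses every $E_e$. Untying the cylinders gives a meridian disk $D$ that misses every $R_e$ and satisfies $|D\cap L|\leq w(L^*)$.

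Among such disks, choose $D$ to meet $\bigcup d_e$ in the fewest circles. Suppose a circle encloses at most one of the two points of $L\cap d_e$, and take an innermost one. If it encloses a point, the subdisk of $D$ that it bounds also meets $L$, by parity. In either case, a swap removes the circle without increasing $|D\cap L|$. So all circles enclose both points, and an isotopy fixing $L$ moves $D$ off the rungs.

The rungs cut $F$ into disks, each with a side on $L$. Collapsing every disk from such a side gives a graph $\Gamma'$ contained in the union of $L$ and the rungs. Then $w(\Gamma')\leq |D\cap L|\leq w(L^*)$.
\end{proof}

\section{Construction}\label{sec:construction}

Fix an integer $r\geq2$, set $p=2r^2$, and fix $g\geq 6p+6$. Write
\begin{equation}\label{eq:genus}
g=3b+4+2a,\qquad b\in\{2p,2p+1\},\quad a\geq 0.
\end{equation}

\subsection{Beads}
Put a trefoil in $2$-bridge position, and join its two maxima by the upper tunnel $\sigma$. The exterior of the resulting theta-curve is a handlebody of genus two. Its two cycles through $\sigma$ have one minimum each, so they are unknotted. Removing from $\sphere$ a small open ball about the midpoint of $\sigma$ leaves a ball containing a graph with two endpoints. We call this pair a \emph{bead}. To \emph{insert} a bead in an edge of a spatial graph is to substitute it for a small ball that meets the edge in an unknotted arc.

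\subsection{A stabilized handlebody}
Let $\Sigma$ be a torus that splits $\sphere$ into solid tori $H_-$ and $H_+$. Let $D_\pm\subset H_\pm$ be meridian disks whose boundaries meet in one point. Let $K\subset\Sigma$ be a $(p,p+1)$-torus knot that misses this point and meets $\partial D_+$ in $p$ points, and let $W$ be a tubular neighborhood of $K$. Divide $K$ into a short arc $e_2$ missing $\partial D_\pm$ and a long arc $e_0$. Let $e_1\subset\Sigma\cap W$ be a close parallel copy of $e_0$ with the same endpoints. We modify the theta-curve $e_0\cup e_1\cup e_2$ in three steps.
\begin{enumerate}
\item Choose $b$ disjoint short arcs in the interiors of $e_0$ and $e_1$ that miss $\partial D_-$, and whose interiors cover the $2p$ points of $(e_0\cup e_1)\cap\partial D_+$.
\item Push the interiors of these arcs slightly into $H_-$, and the rest of the theta-curve slightly into $H_+$.
\item Insert a bead in each of the $b$ arcs in $H_-$.
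\end{enumerate}
Call the resulting graph $\Lambda$. It is disjoint from $D_-\cup D_+$, and $\beta_1(\Lambda)=b+2$. Set
\[
X_0=E(\Lambda),\qquad V_0=X_0\cap H_-.
\]
For $i=0,1$, let $b_i\geq p$ be the number of beads on $e_i$. Let $B_i\subset \Int W$ be a regular neighborhood of an arc in the interior of $e_i\subset\Sigma$ that contains all the chosen arcs of $e_i$. We take $B_0$ and $B_1$ to be disjoint, and the modifications to be so small that $B_i$ contains the beads on $e_i$. Then $\partial B_i$ meets $\Lambda$ in two points, both in $H_+$, and meets $V_0$ in a single disk.

\begin{lemma}\label{lm:Vzero}
$V_0$ is a handlebody of genus $2b+1$, and $X_0$ is obtained from $V_0$ by attaching $2$- and $3$-handles.
\end{lemma}
\begin{proof}
Disks disjoint from $\Lambda$ cut $H_-$ into a solid torus and $b$ beads. So $V_0$ is a boundary connected sum of a solid torus and $b$ handlebodies of genus two.

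Likewise, disks disjoint from $\Lambda$ cut $H_+$ into a solid torus missing $\Lambda$ and several balls, each meeting $\Lambda$ in one unknotted tree. The exterior of such a tree in its ball is a collar on a punctured sphere. Hence $X_0\cap H_+$ is obtained from a collar on $X_0\cap\Sigma$ by attaching $2$-handles, along these disks and $D_+$, and a $3$-handle.
\end{proof}

\subsection{The solid torus}
The sphere $\partial B_1$ meets $\nbhd(\Lambda)$ in two disks $d,d'$, and meets $X_0$ in an annulus $A$. Let $U$ be a circle in the interior of $d'$, and set $S=E(U)$. This is an unknotted solid torus containing $X_0$. The component $\Delta$ of $\partial B_1\cap S$ that contains $A\cup d$ is a meridian disk of $S$. Let $\Delta\times[-1,1]$ be a thin product neighborhood of it.

Next we attach $1$-handles to $X_0$, whose purpose is to keep other meridian disks close to $\Delta$. They are supplied by the following lemma, proved in the Appendix.

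\begin{lemma}\label{lm:arcs}
A handlebody $M$ of genus $h\geq2$ contains $h-1$ disjoint properly embedded arcs whose exterior in $M$ has no essential surface with $\chi\geq -r$.
\end{lemma}

Remove $\Delta\times(-1,1)$ from $S\cap\nbhd(\Lambda)$. What remains is $\nbhd(\Lambda)$ cut along the non-separating disk $d$, with a groove along $\partial d'$. It is therefore a handlebody of genus $b+1$. We drill arcs out of it as follows.
\begin{enumerate}
\item Take an arc in $\partial X_0$ that has its endpoints in $V_0$, crosses $\partial d$ once, and misses $\partial d'$. Push its interior slightly into $\nbhd(\Lambda)$, and call it $\kappa$. Drilling out its two halves raises the genus to $b+3$.
\item Drill out $a$ small boundary-parallel arcs. This leaves a handlebody $M$ of genus $h=b+3+a$.
\item Drill out $h-1$ arcs as in Lemma \ref{lm:arcs}, and call the result $Z$.
\end{enumerate}
Since the boundary of a handlebody is connected, we may assume that all the arcs in (2) and (3) have their endpoints in $V_0-B_1$. There are $k=b+3+2a$ arcs altogether. Attach their regular neighborhoods as $1$-handles to $X_0$ and to $V_0$, and call the results $X$ and $V$. Thus
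\[
V\subset X\subset\Int S,\qquad \pi_1(X)=\pi_1(X_0)*\Fbb_k,
\]
where $\Fbb_k$ is free of rank $k$, and $Z$ is the manifold $Y=\overline{S-X}$ cut along $\Delta$.

Let $\delta\subset d$ be the disk in which the handle about $\kappa$ meets $\Delta$. Let $F_0$ and $F_1$ be the parts of $\partial X_0\cap Z$ outside and inside $B_1$, respectively; both are connected surfaces of positive genus. Let $f\in\pi_1(X)$ be represented by the core of $A$. It is nontrivial, because it links a cycle of $\Lambda$ once. The construction has the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P:heegaard} $V$ is a handlebody of genus $2b+1+k=g$, and $X$ is obtained from $V$ by attaching $2$- and $3$-handles. In particular, $V$ generates $X$.
\item\label{P:thin} $V\cap\Delta$ consists of two disks, $V_0\cap\partial B_1$ and $\delta$.
\item\label{P:sides} $X\cap\Delta=A\cup\delta$ cuts $X$ into two pieces, one containing $F_0$ and the other $F_1$. Every path in $X$ from $F_0$ to $F_1$ crosses $\Delta$ an odd number of times.
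\item\label{P:annuli} $\partial X-Z$ consists of three open annuli, with cores $\partial d$, $\partial d'$ and $\partial\delta$. These curves cut $\partial X$ into two connected surfaces with three boundary circles each, so they are essential and pairwise non-parallel. In $X$, the first two are freely homotopic to $f^{\pm1}$, and the third is null-homotopic.
\end{enumerate}

\subsection{Incompressibility}

\begin{lemma}\label{lm:incompressible}
If a graph $\Gamma\subset\Int X$ generates $X$, then $\partial X$, $\partial Z$ and $\partial S$ are $\pi_1$-injective in $S-\Gamma$.
\end{lemma}
\begin{proof}
By Lemma \ref{lm:arcs}, $\partial Z$ is incompressible in $Z$. The two annuli of $Y\cap\Delta$ leave four annuli in $\partial Z$. The two copies of $\overline{d-\delta}$ are non-separating in $\partial Z$, and each copy of $\Delta\cap d'$ separates $F_0$ from $F_1$. So all four are incompressible in $Z$, and $\pi_1(Z)$ injects in $\pi_1(Y)$.

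Suppose $\partial Y$ has a compressing disk $E$ in $Y$, and choose $E$ to meet the two annuli in the fewest components. Innermost circle and outermost arc surgeries show that the intersection consists of spanning arcs of the annuli. An arc outermost in $E$ would cut off a disk in $Z$ whose boundary crosses the core of an annulus exactly once, and this disk would compress $\partial Z$. So we may assume $E\subset Z$. Then $\partial E$ bounds a disk in $\partial Z$. That disk contains none of the four annuli, so it lies in $\partial Y$, a contradiction. Thus $\partial X$ and $\partial S$ are incompressible in $Y$.

Finally, suppose a compressing disk for $\partial X$ in $X$ misses $\Gamma$. Either it is non-separating, or it cuts off a piece that misses $\Gamma$ and has boundary of positive genus. In both cases $H_1(\Gamma)\to H_1(X)$ is not onto. So $\partial X$ is also incompressible in $X-\Gamma$, and $\pi_1(Y)$ injects in $\pi_1(S-\Gamma)$.
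\end{proof}

\section{Generating graphs of small rank}\label{sec:generating}

By \ref{P:heegaard} and \ref{P:thin}, $X$ is generated by a graph with $\beta_1=g$ and wrapping number at most $2$. Our goal is to show that saving one generator forces a large wrapping number.

\begin{theorem}\label{teo:wrapping}
If a graph $\Gamma\subset\Int X$ generates $X$ and $\beta_1(\Gamma)<g$, then $w(\Gamma)\geq r$.
\end{theorem}

\subsection{Folding}
The next lemma is a form of the folding proof of Grushko's theorem; compare \cite{BF,Wei}. We include a proof because the exact count matters.

\begin{lemma}\label{lm:folding}
Let a group $G$ act without inversions on a tree $\tree$. Let $\Gamma$ be a finite connected graph, and $\phi\colon\pi_1(\Gamma)\to G$ a homomorphism. Suppose there is a $\phi$-equivariant simplicial map $\widetilde\Gamma\to\tree$ from the universal cover that collapses the lifts of all but $w$ edges of $\Gamma$. Suppose $G$ is generated by the image of $\phi$ and by elements $z_1,\dots,z_s$, each fixing a vertex in the image of $\widetilde\Gamma$.

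Then the image of $\widetilde\Gamma$ lies in a $G$-invariant subtree with finite quotient graph $\Abb$, and there are integers $\rho_v\geq0$, one for each vertex $v$ of $\Abb$, such that
\[
\beta_1(\Abb)+\sum_v\rho_v\leq\beta_1(\Gamma),
\]
and the stabilizer of a vertex over $v$ is generated by $\rho_v$ elements, at most $2w$ edge stabilizers, and at most $s$ conjugates of the $z_i$.
\end{lemma}
\begin{proof}
We consider finite connected graphs labeled as follows. A vertex $v$ carries a vertex $x_v$ of $\tree$ and a subgroup $P_v$ of its stabilizer $G_{x_v}$. An oriented edge $e$ from $v$ to $v'$ carries an element $\gamma_e=\gamma_{\bar e}^{-1}$ of $G$. Each edge is either \emph{short}, meaning that $\gamma_ex_{v'}=x_v$, or \emph{long}, meaning that $y_e=[x_v,\gamma_ex_{v'}]$ is an edge of $\tree$ and $G_{y_e}\leq P_v$. A \emph{word} along an edge path $e_1\dots e_j$ is a product $u_0\gamma_{e_1}u_1\cdots\gamma_{e_j}u_j$, where the $u_i$ lie in the groups of the successive vertices. We require that, for any $v$ and $v'$, every element of $G$ be a word along a path from $v$ to $v'$. It suffices to check this for one pair of vertices.

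Choosing a lift of each vertex of $\Gamma$ gives such a labeling of $\Gamma$, with $w$ long edges. Here $P_v$ is generated by the groups $G_{y_e}$ of the long edges leaving $v$, together with conjugates of the $z_i$ by elements of the image of $\phi$, each $z_i$ being used at one vertex. We apply two moves.
\begin{enumerate}
\item Let $e$ be a short edge from $v$ to $v'$. If $v=v'$, delete $e$ and add $\gamma_e$ to the generators of $P_v$. If $v\neq v'$, put $\gamma=\gamma_e$. Replace $x_{v'}$ and $P_{v'}$ with $\gamma x_{v'}$ and $\gamma P_{v'}\gamma^{-1}$. Multiply the labels of the edges leaving $v'$ by $\gamma$ on the left, and those of the edges entering $v'$ by $\gamma^{-1}$ on the right. Then contract $e$, and merge the two lists of generators.
\item Let $e\neq e'$ be long edges leaving $v$, with $y_{e'}=uy_e$ for some $u\in P_v$. As there are no inversions, $e'\neq\bar e$. Replace $e'$ with a short edge from the end of $e$ to the end of $e'$, labeled $\gamma_e^{-1}u^{-1}\gamma_{e'}$.
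\end{enumerate}
Both moves preserve the requirements. A new generator is added only when a loop is deleted, which lowers $\beta_1$ by one. After finitely many moves we reach a graph $\Abb$ to which neither applies. Let $\rho_v$ be the number of added generators in $P_v$.

Given $\gamma\in G$ and vertices $v,v'$ of $\Abb$, write $\gamma$ as a word along a shortest possible path from $v$ to $v'$. The word traces an edge path in $\tree$ from $x_v$ to $\gamma x_{v'}$. Suppose this path backtracks, so that $y_{\bar e_i}=u_iy_{e_{i+1}}$ for some $i$. Since move (2) does not apply, $e_{i+1}=\bar e_i$. Then $\gamma_{e_i}u_i\gamma_{e_{i+1}}\in G_{y_{e_i}}$, and the word can be shortened. So there is no backtracking, and $\gamma x_{v'}=x_v$ implies $v=v'$ and $\gamma\in P_v$.

It follows that $P_v=G_{x_v}$, and that distinct vertices, and hence distinct edges, of $\Abb$ give distinct orbits in $\tree$. The translates of the $x_v$ and $y_e$ form the required subtree.
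\end{proof}

\subsection{Free products}
Let $G_K$ be the group of the torus knot $K$, and $\mu\in G_K$ a meridian. By Rost-Zieschang \cite{RZ} (see also \cite[Section 5]{BDJW}), \emph{every subgroup of $G_K$ generated by fewer than $p$ conjugates of $\mu$ is free}. Consider
\[
Q_t=G_K*T_1*\dots*T_t*\Fbb_k,
\]
where the $T_j$ are trefoil groups. Let $\pi\colon Q_t\to\Zbb^k$ abelianize $\Fbb_k$ and kill the other factors.

\begin{lemma}\label{lm:product}
Let $Q\leq Q_t$ be generated by $\rho$ elements and fewer than $p$ conjugates of $\mu$, and let $l$ be the rank of $\pi(Q)$. Suppose that, for each $j$, $Q$ meets a conjugate of $T_j$ in a non-cyclic group.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\rho\geq l+2t$.
\item Suppose also that $Q$ contains $\mu$ and $\lambda u$, where $\lambda\in G_K$ satisfies $\langle\mu,\lambda\rangle\cong\Zbb^2$, and $u\in T_1*\dots*T_t$. Then $\rho\geq l+2t+1$.
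\end{enumerate}
\end{lemma}
\begin{proof}
Regard $Q_t$ as the fundamental group of a graph of groups with trivial edge groups: a central vertex with trivial group carries $k$ loops, and is joined to vertices with groups $G_K,T_1,\dots,T_t$. Let $o$ be the central base vertex of the Bass-Serre tree, and $x$ its neighbor fixed by $G_K$. Apply Lemma \ref{lm:folding} to the action of $Q$. For $\Gamma$ take a subdivided wedge of $\rho$ circles and some segments, based at $o$, with one segment leading to the fixed vertex of each given conjugate of $\mu$. We obtain an invariant subtree containing $o$, with
\[
\beta_1(\Abb)+\sum_v\rho_v\leq\rho.
\]

A nontrivial element fixes at most one vertex, so this subtree contains every vertex with nontrivial stabilizer in $Q$. A conjugate of $T_j$ contains no conjugate of $\mu$. Hence $\Abb$ has $t$ distinct vertices with $\rho_v\geq2$, one for each $j$. Since $\pi$ kills all vertex stabilizers, it induces a surjection $H_1(\Abb)\to\pi(Q)$, and so $\beta_1(\Abb)\geq l$. This proves (i).

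For (ii), suppose $\rho=l+2t$. Then $H_1(\Abb)\to\pi(Q)$ is an isomorphism, and $\rho_v=0$ at the image of $x$. Thus $Q\cap G_K$ is generated by fewer than $p$ conjugates of $\mu$. They are conjugate to $\mu$ within the free factor $G_K$, so $Q\cap G_K$ is free. As it contains $\mu$, it does not contain $\lambda$. Therefore the edges $[o,x]$ and $[\lambda o,x]$ have distinct images in $\Abb$.

The geodesic from $o$ to $\lambda uo$ begins with these two edges, and meets no other translate of $x$. So it projects to a loop that crosses some edge of $\Abb$ exactly once, and is nonzero in $H_1(\Abb)$. But $\pi(\lambda u)=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{teo:wrapping}}
Suppose $\Gamma$ generates $X$ and $w=w(\Gamma)<r$. We show that $\beta_1(\Gamma)\geq g$. Write $G=\pi_1(X)$.

\subsubsection*{The disk}
Add a collar to $S$, so that $Z$ lies in its interior, and take $D$ as in Lemma \ref{lm:disk}. By Lemma \ref{lm:incompressible}, a subdisk of $D$ bounded by an essential curve of $\partial Z$ or $\partial X$ meets $\Gamma$. A component of $D\cap Z$ is a disk with holes, and its holes are disjoint subdisks of this kind. So it has $\chi\geq1-w$, and the choice of $Z$ gives $D\cap Z=\emptyset$.

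Now $D\cap\partial X$ lies in the three annuli of \ref{P:annuli}. After swaps along disks in these annuli, all its curves are cores. As before, each component of $D\cap X$ has at most $w$ holes. By \ref{P:annuli}, the image of its fundamental group in $G$ is generated by at most $w$ conjugates of $f$.

\subsubsection*{The tree}
Let $\tree$ be the tree dual to the preimage of $D\cap X$ in the universal cover of $X$. Its edge stabilizers are the conjugates of the images just described. Subdivide $\Gamma$ so that each edge meets $D$ at most once, and apply Lemma \ref{lm:folding} with $s=0$. We obtain an invariant subtree with quotient $\Abb$ such that
\begin{equation}\label{eq:count}
\beta_1(\Gamma)\geq\beta_1(\Abb)+\sum_v\rho_v.
\end{equation}
The stabilizer $G_v$ of a vertex over $v$ is generated by $\rho_v$ elements and at most $2w^2<p$ conjugates of $f$.

Let $l_v$ be the rank of the image of $G_v$ under the map $G\to\Zbb^k$ that abelianizes $\Fbb_k$ and kills $\pi_1(X_0)$. This map kills $f$. Also, the quotient of $G$ by all the vertex stabilizers is $\pi_1(\Abb)$. Hence
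\begin{equation}\label{eq:homology}
\rho_v\geq l_v,\qquad \beta_1(\Abb)+\sum_v l_v\geq k.
\end{equation}

\subsubsection*{Two special vertices}
Since $F_i\subset Z$ misses $D$, the image $\Pi_i\leq G$ of $\pi_1(F_i)$ fixes a vertex $x_i$ of $\tree$, corresponding to the component of $X-D$ that contains $F_i$. These two components are different. Otherwise a path in $X-D$ from $F_0$ to $F_1$, followed by a return path in $Z$, would be a loop missing $D$. By \ref{P:sides}, this loop would cross the meridian disk $\Delta$ an odd number of times, which is impossible. So $x_0$ and $x_1$ lie in different orbits.

Let $K'$ be a cycle of $\Lambda$ that follows $e_1\cup e_2$. It passes through each bead on $e_1$ in an unknotted arc, so it is a core of $W$. Let $L_0\subset\Lambda$ consist of $K'$ and the trefoils of the beads on $e_0$. Let $L_1\subset\Lambda$ consist of the trefoils of the beads on $e_1$. Both links are completely split. The inclusions $X_0\subset\sphere-L_i$, together with the identity of $\Fbb_k$, therefore induce homomorphisms
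\[
\psi_i\colon G\to Q_{b_i},\qquad i=0,1,
\]
where $\psi_1$ does not use the factor $G_K$. The element $\psi_0(f)$ is conjugate to $\mu^{\pm1}$, and $\psi_1(f)=1$.

The surface $F_i$ contains a punctured torus around the trefoil of each bead on $e_i$. So $\psi_i(\Pi_i)$ meets a conjugate of each $T_j$ in a group containing $\Zbb^2$. In particular, $\Pi_i$ is not contained in the normal closure of $f$, and fixes no edge of $\tree$. Thus $x_i$ is its only fixed vertex, and lies in every invariant subtree. Let $v_0\neq v_1$ be the images of $x_0,x_1$ in $\Abb$.

To examine $\Pi_0$ further, take the base point in $F_0\cap\partial B_0$. The sphere $\partial B_0$ splits $\pi_1(\sphere-L_0)$ into $G_K$, outside, and $T_1*\dots*T_{b_0}$, inside. There is a loop in $F_0$ that follows $e_0\cup e_2$ once, and consists of an arc outside $B_0$ and then an arc inside $B_0$. Its image under $\psi_0$ is $\lambda u$, where $u\in T_1*\dots*T_{b_0}$, and $\lambda\in\pi_1(W-K')\cong\Zbb^2$ runs once along $W$. A meridian of $e_2$, joined to the base point in $F_0$ outside $B_0$, gives the meridian $\mu\in\pi_1(W-K')$. Hence $\psi_0(\Pi_0)$ contains $\mu$ and $\lambda u$, and $\langle\mu,\lambda\rangle$ is a peripheral subgroup of $G_K$.

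Lemma \ref{lm:product}, applied to $\psi_0(G_{x_0})$ and $\psi_1(G_{x_1})$, now gives
\[
\rho_{v_0}\geq l_{v_0}+2b_0+1,\qquad \rho_{v_1}\geq l_{v_1}+2b_1.
\]
With \eqref{eq:count} and \eqref{eq:homology}, we conclude that $\beta_1(\Gamma)\geq k+2b+1=g$. \qed

\section{Connectivity and non-additivity}\label{sec:connectivity}

\subsection{Knotting the solid torus}
Shrink $V$ slightly into $\Int X$. By \ref{P:heegaard}, $\overline{X-V}$ is then a compression body with negative boundary $\partial X$. By \ref{P:thin}, $V$ has a trivalent spine that meets $\Delta\times[-1,1]$ in two straight arcs. View $S$ as a thickened planar annulus, with $\Delta\times[-1,1]$ lying over a sector. The spine then has a diagram in the annulus, with $c_0$ crossings say, that meets the sector in two parallel strands.

For $n\geq1$, re-embed $S$ in $\sphere$ by tying $n$ trefoils in the sector, keeping it flat. Denote the images of $V,X,Z$ by $V_n,X_n,Z_n$. Each trefoil adds $12$ crossings, so
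\begin{equation}\label{eq:upper}
c(V_n)\leq 12n+c_0.
\end{equation}
The core of the new solid torus has bridge number $n+1$, and its exterior has incompressible boundary. By Lemma \ref{lm:incompressible}, $\partial X_n$ and $\partial Z_n$ are $\pi_1$-injective in $E(\Gamma)$ for every graph $\Gamma\subset\Int X_n$ that generates $X_n$. Moreover, $\sphere-X_n$ is connected, so
\begin{equation}\label{eq:ball}
\text{every $2$-sphere in $\Int X_n$ bounds a ball in $X_n$.}
\end{equation}

Call a trivalent spine of $V_n$ \emph{redundant} if it contains a cycle that is null-homotopic in $X_n$.

\begin{lemma}\label{lm:redundant}
Every diagram of a redundant spine of $V_n$ has at least
\[
N_n=\tfrac12\bigl(r(n+1)-21g\bigr)
\]
crossings.
\end{lemma}
\begin{proof}
Delete one edge of a null-homotopic cycle. The remaining graph is connected, still generates $X_n$, has $\beta_1=g-1$, and has fewer than $3g$ edges. If the given diagram has $c$ crossings, Lemma \ref{lm:schubert} yields a graph $\Gamma'$ that generates $X_n$, with $\beta_1(\Gamma')=g-1$ and $w(\Gamma')(n+1)\leq2c+21g$. By Theorem \ref{teo:wrapping}, $w(\Gamma')\geq r$.
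\end{proof}

\subsection{Decomposing spheres}

\begin{lemma}\label{lm:spheres}
Let $\Gamma$ be a trivalent spine of $V_n$ that is not redundant. Then no $2$-sphere meets $\Gamma$ in exactly one point. Every $2$-sphere that meets $\Gamma$ in exactly two points bounds a ball meeting $\Gamma$ in an unknotted arc.
\end{lemma}
\begin{proof}
Let $R$ be a sphere meeting $\Gamma$ in one or two points. All isotopies below fix $\Gamma$. Note that $E(\Gamma)$ is irreducible, since $\Gamma$ is connected.

Suppose first that $R\subset\Int X_n$, and let $B\subset X_n$ be the ball given by \eqref{eq:ball}. As $\Gamma$ is not redundant, $\Gamma\cap B$ is a forest. It has at most two leaves, and its other vertices are trivalent, so it is a single arc. In particular, $|R\cap\Gamma|=2$.

If $|R\cap\Gamma|=1$, the disk $R\cap E(\Gamma)$ can be isotoped off the incompressible surface $\partial X_n$. Then $R\subset\Int X_n$, contradicting the previous paragraph. This proves the first claim.

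Now let $|R\cap\Gamma|=2$. The annulus $R^\circ=R\cap E(\Gamma)$ is incompressible, since compressing it would give a sphere that meets $\Gamma$ once. Isotope $R$ so that every curve of $R^\circ\cap\partial Z_n$ is essential in both surfaces. The components of $R\cap Z_n$ are then incompressible annuli. They are boundary-parallel by the choice of $Z$, so $R$ can be moved off $Z_n$.

Among positions disjoint from $Z_n$, minimize $|R\cap\partial X_n|$. All the curves of intersection are then cores of the annuli in \ref{P:annuli}, and are essential in $R^\circ$. Let $C$ be the compression body $X_n\cap E(\Gamma)$. A component of $R\cap X_n$ that misses $\Gamma$ is an incompressible annulus in $C$ with boundary on $\partial X_n$, so it is parallel into $\partial X_n$ \cite[Lemma 2.6]{Scha}. As the three cores are pairwise non-parallel, it is parallel into one of the three annuli, contrary to minimality.

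Hence, if $R$ meets $\partial X_n$, then $R\cap X_n$ consists of two disks. Since $f\neq1$, their boundaries are parallel to $\partial\delta$. The rest of $R$ is then an annulus in the solid torus $\overline{d-\delta}\times[-1,1]$, bounded by two longitudes in $\partial\delta\times[-1,1]$. It is parallel into $\partial\delta\times[-1,1]$, again contrary to minimality.

Thus $R\subset\Int X_n$, and $R$ bounds a ball $B\subset X_n$ meeting $\Gamma$ in an arc. The exterior of this arc in $B$ is cut off from $C$ by the incompressible annulus $R^\circ$, so its group injects in $\pi_1(C)$. The latter is the free product of a free group and the group of a closed surface of genus at least two, and contains no $\Zbb^2$. So the arc is unknotted.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{teo:main}]
Take $r=25m$. Then $6p+6=7500m^2+6\leq g$, so the construction applies. The disks $D_-$ and $D_+$ lie in $X$, on opposite sides of $\partial V$, and their boundaries meet once. The boundary of a regular neighborhood of their union therefore splits an unknotted solid torus off $V_n$. That is,
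\begin{equation}\label{eq:sum}
V_n=V_n'\onesum O,
\end{equation}
where $V_n'\subset X_n$ is the image of $V\cup\nbhd(D_+)$, a handlebody of genus $g-1$. So $V_n$ is reducible. By \eqref{eq:upper}, for all large $n$ we have
\[
N_n=\tfrac12\bigl(25m(n+1)-21g\bigr)>m(12n+c_0)\geq m\,c(V_n).
\]

A diagram of $V_n$ with connectivity $1$ gives a sphere that meets its spine in one point. By Lemma \ref{lm:spheres} the spine is redundant, and by Lemma \ref{lm:redundant} the diagram has at least $N_n$ crossings. This proves \ref{itm:one}. Since $N_n\to\infty$, it also shows that infinitely many of the $V_n$ are inequivalent.

A minimal diagram has fewer than $N_n$ crossings, so its spine is not redundant, and its connectivity is not $1$. Suppose its connectivity is $2$. Then some circle meets the diagram in two points and has a vertex or a crossing on each side. By Lemma \ref{lm:spheres}, one side is a diagram of an unknotted arc. That side has no vertex, so it has a crossing. Replacing it with a simple arc lowers the number of crossings, a contradiction. This proves \ref{itm:three}.
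\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:handle}]
Since $c(O)=0$, \eqref{eq:sum} and the proof above give $c(V'_n)>m\,c(V'_n\onesum O)$ for large $n$. It remains to see that $V_n'$ is irreducible. It generates $X_n$, so a sphere splitting it as a $1$-sum can be isotoped off $\partial X_n$. By \eqref{eq:ball}, one summand then lies in a ball in $X_n$, and $\pi_1(X)$ is generated by fewer than $g-1=2b+k$ elements. On the other hand, the inclusion of $X_0$ in the complement of the $b$ trefoils of the beads induces a surjection
\[
\pi_1(X)\to T_1*\dots*T_b*\Fbb_k.
\]
The target has rank $2b+k$ by Grushko's theorem, a contradiction.
\end{proof}

\begin{remark}
Some hypothesis on the genus is needed for the ratio to be unbounded. A reducible handlebody-knot $V$ of genus two is the $1$-sum of the neighborhoods of two knots $K_1,K_2$. For each $i$, it generates a solid torus with core $K_i$, so every spine of $V$ has a cycle of nonzero winding number in that solid torus. Lackenby's theorem on satellite knots \cite{Lac14} then gives $c(K_i)\leq10^{13}c(V)$. We do not know whether the ratio in Theorem \ref{teo:main}\ref{itm:one} is bounded in every fixed genus, nor the least genus in which Conjecture \ref{conj:A} fails. We have not tried to optimize the constant $8000$.
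\end{remark}

\section*{Appendix}

We prove Lemma \ref{lm:arcs}. It is an analogue for arcs of the existence of high distance knots, due to Minsky-Moriah-Schleimer \cite{MMS}. A \emph{meridian} of a handlebody or compression body is an essential curve in its positive boundary that bounds a disk in it. We write $\dist$ for the distance in the curve complex, and use the following results.
\begin{enumerate}[label=(\alph*)]
\item\label{fact:scharlemann} If a compact orientable $3$-manifold contains an essential surface $R$, then for every Heegaard splitting, the meridian sets of the two sides are at distance at most $2-\chi(R)$ \cite[Theorem 3.1]{Scha}.
\item\label{fact:hole} If a curve $\gamma_0$ in the boundary of a handlebody cannot be isotoped off any meridian, then the projections of the meridians to the annulus about $\gamma_0$ form a set of diameter at most $5$ \cite[Theorem 10.1]{MS}.
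\item\label{fact:bgi} If the projections of two curves to the annulus about $\gamma_0$ are farther apart than a constant depending only on the surface, then every geodesic between the two curves has a vertex disjoint from $\gamma_0$ \cite[Theorem 3.1]{MM2}.
\item\label{fact:pa} An infinite group of mapping classes that preserves no multicurve contains a pseudo-Anosov class \cite{Iva}, and such a class has unbounded orbits in the curve complex \cite{MM1}.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lm:arcs}]
Let $F$ be $\partial M$ minus an open disk. In a collar $\partial M\times[0,3]$, put $H=F\times[1,2]$. Then $H$ is a handlebody of genus $2h$. Its complement $C=\overline{M-H}$ is a boundary connected sum of $\partial M\times[0,1]$ and a copy of $M$. So $C$ is a compression body, obtained from $\partial H\times I$ by attaching $h$ two-handles. Call the attaching curves of such a set of $2$-handles a \emph{complete system}; every non-separating meridian of $C$ belongs to one. The curve $\gamma_0=\partial F\times\{3/2\}$ is a meridian of $C$. Its complement in $\partial H$ is incompressible in $H$, so \ref{fact:hole} applies to $H$ and $\gamma_0$.

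No essential curve in $\partial H$ is disjoint from all the meridians of $C$. Indeed, cut $\partial H$ along a complete system. The band sums of pairs of boundary circles of the cut surface are meridians, and they fill that surface. So such a curve would belong to every complete system. But $h\geq2$, and any member of a complete system can be traded for its band sum with another member.

It follows that the group generated by the twists about the meridians of $C$ preserves no multicurve. This group extends over $C$. By \ref{fact:pa}, $C$ has a non-separating meridian at distance at least $r+5$ from $\gamma_0$. Let $\gamma$ be its image under a high power of the twist about $\gamma_0$. Then $\gamma$ is again a non-separating meridian of $C$, and $\dist(\gamma,\gamma_0)\geq r+5$. By \ref{fact:hole} and \ref{fact:bgi}, every geodesic from $\gamma$ to a meridian of $H$ passes within distance $1$ of $\gamma_0$, and so has length at least $r+4$.

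Extend $\gamma$ to a complete system. The cocores of the other $h-1$ two-handles are disjoint properly embedded arcs in $M$. Their exterior is the union of $H$ and a compression body with a single $2$-handle, attached along $\gamma$. Every meridian of this compression body can be isotoped off $\gamma$. So this Heegaard splitting of the exterior has distance at least $r+3$, and \ref{fact:scharlemann} completes the proof.
\end{proof}

\end{document}
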